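\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\KVol}{\mathrm{KVol}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\SL}{\mathrm{SL}_2(\RR)}
\newcommand{\GL}{\mathrm{GL}_2^+(\RR)}

\title{Teichm\"uller discs with bounded algebraic intersection}
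\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A translation surface comes with a family of flat metrics, its Teichm\"uller disc. Along the disc the lengths of curves are distorted without bound, while their intersection numbers do not change. This paper determines when lengths nevertheless control the algebraic intersection uniformly over the whole disc.

\subsection{Motivation and results}
Let $X$ be a translation surface of genus $g\geq 2$. Write $\Int$ for the intersection form on $H_1(X,\RR)$ and $l$ for the flat length, and set
\[
K(X)=\sup_{\alpha,\beta}\frac{\Int(\alpha,\beta)}{l(\alpha)\,l(\beta)},
\qquad \KVol(X)=\Vol(X)\cdot K(X),
\]
where $\alpha$ and $\beta$ are piecewise smooth closed curves. Boulanger, Lanneau and Massart~\cite{BLM} computed $\KVol$ on the Teichm\"uller discs of the double regular polygons. They found it to be bounded there, although it is unbounded on a generic disc, and began the study of the discs on which it is bounded. We give a criterion that applies to every translation surface.

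A stable curve is \emph{of compact type} if all its nodes are separating, and \emph{totally degenerate} if all its irreducible components are rational. The \emph{limit curves} of $X$ are the points of the closure of its Teichm\"uller disc in the Deligne--Mumford compactification $\overline{M}_g$.

\begin{Theo}\label{thm:main}
The function $\KVol$ is bounded on the Teichm\"uller disc of $X$ if and only if every limit curve of $X$ is either of compact type or totally degenerate. When this holds, the $\GL$-orbit closure of $X$ has rank one.
\end{Theo}

With at most two singularities, which includes the regular polygons and all hyperelliptic components of strata, we can say much more. Following~\cite{Fo}, a periodic direction is \emph{Lagrangian} if the core curves of its cylinders span a $g$-dimensional subspace of $H_1(X,\RR)$.

\begin{Theo}\label{thm:two}
Assume that $X$ has at most two singularities. Then $\KVol$ is bounded on the Teichm\"uller disc of $X$ if and only if at least one of the following holds:
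\begin{enumerate}
\item $X$ is a Veech surface and all its periodic directions are Lagrangian;
\item $X$ has genus two and is an eigenform for real multiplication by an order of non-square discriminant.
\end{enumerate}
\end{Theo}

Thus in these strata a bound on $\KVol$ forces the lattice property, with one family of exceptions, which lies in $\cH(1,1)$.

\subsection{Context and history}
The invariant $K$ was studied by Massart and Muetzel~\cite{MM} in connection with the stable norm. On translation surfaces it has been computed or estimated on the discs of several families of Veech surfaces~\cite{CKM,BLM,Bo,BP}.

Two results on boundedness precede ours. In $\cH(2)$, the function $\KVol$ is bounded exactly on the discs of non-arithmetic Veech surfaces~\cite[Theorem 1.4]{BLM}; the proof rests on McMullen's classification of orbit closures in genus two. For a Veech surface in any stratum, $\KVol$ is bounded if and only if all periodic directions are Lagrangian. This is~\cite[Theorem 1.5]{Bo}, which extends~\cite[Proposition 3.2]{BLM}. The new content of Theorems~\ref{thm:main} and~\ref{thm:two} is the treatment of orbits that are not closed. Their closures have not been classified, and we use instead the general structure theory recalled in \S\ref{sec:prem}.

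A three-dimensional orbit closure of rank one with two singularities is a union of isoperiodic leaves. Orbit closures with the latter property have been studied by Ygouf~\cite{Yg2} and Winsor~\cite{Wi1,Wi2}, and in some strata their results may give another route to \S\ref{sec:two}. Our argument does not use them and treats all strata with two singularities at once. It does borrow three ideas. Rational relations among reciprocals of circumferences are exploited in~\cite{Wr2,Yg1}, cross-ratios on totally degenerate curves in~\cite{BM}, and curves of differentials with fixed residues are the subject of~\cite{CGPT}.

\subsection{$\KVol$ on covers and on arithmetic Teichm\"uller discs}
It is suspected in~\cite{BLM} that $\KVol$ is unbounded on the disc of every arithmetic Veech surface. The analogous statement holds for all the other torus covers, with any number of singularities.

\begin{Theo}\label{thm:covers}
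Let $X$ be a translation cover of a torus or of a Veech surface, branched over an arbitrary finite set. If $X$ is not a Veech surface, then $\KVol$ is unbounded on its Teichm\"uller disc.
\end{Theo}

For arithmetic Veech surfaces, however, the statement fails already in genus two.

\begin{Theo}\label{thm:genus2}
In genus two, $\KVol$ is bounded on the Teichm\"uller disc of $X$ if and only if $X$ is an eigenform of non-square discriminant, or an arithmetic Veech surface with no one-cylinder direction. Surfaces of the second kind are dense in $\cH(1,1)$.
\end{Theo}

\begin{Rema}
We leave two questions open. The first is whether some surface with three or more singularities satisfies the criterion of Theorem~\ref{thm:main} without being a Veech surface. The second is whether the suspicion of~\cite{BLM} is correct in the minimal strata $\cH(2g-2)$, $g\geq 3$.
\end{Rema}

\subsection{Comparison of norms}
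On a surface of area one, the stable norm and the Hodge norm on $H_1(X,\RR)$ satisfy $\|\cdot\|_s\leq\|\cdot\|_{\mathrm{Hodge}}\leq K(X)\|\cdot\|_s$, see~\cite{MM,BLM}. Conversely $\Int(a,b)\leq\|a\|_{\mathrm{Hodge}}\|b\|_{\mathrm{Hodge}}$, so an inequality $\|\cdot\|_{\mathrm{Hodge}}\leq C\|\cdot\|_s$ implies $K(X)\leq C^2$. The theorems above therefore describe the discs along which the two norms are uniformly equivalent. For instance:

\begin{Cor}
The stable norm and the Hodge norm are uniformly equivalent along the $\SL$-orbit of $X\in\cH(2g-2)$ if and only if $X$ is a Veech surface all of whose periodic directions are Lagrangian.
\end{Cor}

\subsection{Organization of the paper}
In \S\ref{sec:background} we collect the results we quote. In \S\ref{sec:lag} we show that an orbit closure whose periodic directions are all Lagrangian has rank one, and we bound the geometry of its cylinder decompositions. Theorems~\ref{thm:main} and~\ref{thm:covers} are deduced in \S\ref{sec:bounded}.

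In \S\ref{sec:two} we prove Theorem~\ref{thm:two}, by following a cylinder decomposition as one singularity moves with respect to the other. Genus two is the subject of \S\ref{sec:genus2}.

\section{Background}\label{sec:background}
\subsection{Preliminaries}\label{sec:prem}
We write $Y$ for a translation surface $(Y,\omega)$, $\Sigma$ for its set of zeros, and $p:H^1(Y,\Sigma;\RR)\to H^1(Y;\RR)$ for the natural map. As usual we pass to a finite manifold cover of the stratum on which the zeros are labelled. Throughout, $X$ has area one, $\cM$ is its $\GL$-orbit closure, and $\cM_1=\overline{\SL\cdot X}$ is the area one locus. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\cM$ is a properly immersed connected manifold, given in period coordinates by $T\otimes\CC$ for a subspace $T\subset H^1(Y,\Sigma;\RR)$~\cite{EM,EMM}. We work on the source of the immersion, so that $T$ is well defined. The space $p(T)$ is symplectic~\cite{AEM}, and half its dimension is the \emph{rank} of $\cM$. The surface $X$ is a Veech surface if and only if $\dim T=2$ (Smillie, see~\cite{SW2}).
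\item\label{F2} $T$ is defined over a totally real number field $\kk$~\cite{Wr1,Fi1}, and $\cM$ is a quasi-projective variety~\cite{Fi2}.
\item\label{F3} $\cM$ contains a horizontally periodic surface~\cite[Corollary 6]{SW1}. If $\cM$ has rank one, every direction containing a cylinder on a surface of $\cM$ is periodic~\cite[Theorem 1.5]{Wr2}.
\item\label{F4} If $\cM$ has rank one, the ratios of circumferences of parallel cylinders on surfaces of $\cM$ form a finite set~\cite[Theorem 1.4]{MW}.
\item\label{F5} Every surface of area one has a cylinder whose circumference is bounded in terms of the genus~\cite{Vo}.
\end{enumerate}

We set $V=T\cap\ker p$ and view its elements as functions on $\Sigma$ modulo constants. This space is the same at all points of $\cM$. If $\cM$ has rank one, $p(T)$ is spanned by the classes of $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$.

Nearby surfaces in a stratum are bi-Lipschitz with constant close to $1$, so $\KVol$ is continuous. Hence it is bounded on the disc of $X$ if and only if it is bounded on $\cM$. Likewise the limit curves of $X$ form the closure of the image of $\cM$ in $\overline M_g$.

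\subsection{Cylinder decompositions}
Let $Y\in\cM$ be horizontally periodic, with cylinders $C_e$, $e\in E$. Let $\gamma_e$ be their core curves, oriented to the right, $w_e$ their circumferences and $h_e$ their heights. Let $L\subset H_1(Y,\RR)$ be the span of the $\gamma_e$.

The \emph{dual graph} $G$ has a vertex for each component of the union of the horizontal saddle connections, and an edge, oriented upwards, for each cylinder. The map $H_1(Y,\RR)\to H_1(G,\RR)$ is onto with kernel $L^\perp$, so $\dim L=b_1(G)$. The following conditions are equivalent to the horizontal direction being Lagrangian:
\begin{itemize}
\item $L=L^\perp$;
\item all components of $Y\setminus\bigcup\gamma_e$ have genus zero;
\item any two closed curves made of horizontal saddle connections have algebraic intersection zero.
\end{itemize}

Let $\gamma_e^*\in H^1(Y,\Sigma;\ZZ)$ count the upward crossings of $C_e$, and let
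\[
U=\Big\{u\in\RR^E:\ \sum u_e\gamma_e^*\in T\Big\}.
\]
We have $h\in U$, because $\sum h_e\gamma_e^*=[\mathrm{Im}\,\omega]$. Without leaving $\cM$ or changing $U$, we may add any vector of $U$ to the twists of the cylinders, and we may replace $h$ by any positive vector of $U$.

Call two cylinders equivalent if their core curves are proportional as linear forms on $T$. By the cylinder deformation theorem~\cite[\S4]{Wr2}, the vector equal to $h$ on one equivalence class and to $0$ elsewhere belongs to $U$. We also need the following form of~\cite[Corollary 3.4]{Wr2}.

\begin{Lem}\label{lem:rational}
The subspace $W=\{(u_e/w_e)_e: u\in U\}$ of $\RR^E$ is defined over $\QQ$.
\end{Lem}
\begin{proof}
Twisting each $C_e$ by $x_ew_e$ maps the torus $\RR^E/\ZZ^E$ to the stratum. By~\ref{F1}, the pull-back of $\cM$ is a compact manifold immersed in this torus, and its component through $Y$ is everywhere tangent to $W$. So the image of $W$ in the torus is closed.
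\end{proof}

Let $V_G\subset V$ consist of the functions that factor through the vertices of $G$. For $v\in V_G$, let $(dv)_e$ be the value of $v$ at the top of $C_e$ minus its value at the bottom. We have $\sum (dv)_e\gamma_e=0$ in homology, and so $w\cdot dv=0$. If $\cM$ has rank one, then
\begin{equation}\label{eq:U}
U=\RR h+dV_G.
\end{equation}
Indeed, for $u\in U$ the class $p(\sum u_e\gamma_e^*)$ vanishes on $L$, so it is a multiple of $p[\mathrm{Im}\,\omega]$. After subtracting a multiple of $h$ from $u$, we are left with an element of $V$ vanishing on the horizontal saddle connections.

\subsection{Degenerations}
Suppose that the Riemann surfaces underlying $(Y_n,\omega_n)$ converge to a stable curve $Z$. It is of compact type if and only if the vanishing cycles are null-homologous. It is totally degenerate if and only if they span a subspace of dimension $g$.

Along a subsequence we can write $\omega_n=c_n\omega_n'$, where $c_n>0$ and $\omega_n'$ converges to a non-zero stable form $\omega'$ on $Z$. Near a node, $Y_n$ is an annulus $\{xy=t_n\}$ on which $\omega_n'=f_n(x,y)\,dx/x$. The functions $f_n$ converge uniformly, and $f_n(0,0)$ tends to the residue of $\omega'$. This description and the collar lemma give the following standard facts, which also hold for forms with simple poles at marked points, except for~\ref{D3}, which we do not need there.
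\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If the residue at a node is zero, the vanishing cycle has representatives whose $\omega_n'$-length tends to $0$.
\item\label{D2} If it is not zero, the vanishing cycle is the core curve of a flat cylinder whose modulus tends to infinity.
\item\label{D3} Every point of $Y_n$ lies on a non-contractible loop of uniformly bounded $\omega_n'$-length.
\item\label{D4} The core curve of a non-peripheral cylinder whose modulus tends to infinity is a vanishing cycle.
\end{enumerate}

Set $a_s=\mathrm{diag}(s,1/s)$. If $Y$ is horizontally periodic, then $a_sY$ converges in $\overline M_g$ as $s\to0$, and the vanishing cycles are exactly the $\gamma_e$~\cite{Ma}.

Finally, the homology of a surface $Y$ is generated by loops of length at most $3\,\mathrm{diam}(Y)$. Hence, as in~\cite{MM},
\begin{equation}\label{eq:short}
K(Y)\geq\frac1{3\,\mathrm{diam}(Y)\,l(\alpha)}\quad\text{for every closed curve $\alpha$ with }[\alpha]\neq0 .
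\end{equation}

\section{Lagrangian orbit closures}\label{sec:lag}
\begin{Def}
We say that $\cM$ is \emph{Lagrangian} if every periodic direction of every surface in $\cM$ is Lagrangian.
\end{Def}

Both conditions of Theorem~\ref{thm:main} imply this property.

\begin{Lem}\label{lem:lag}
If $\cM$ is not Lagrangian, then $\KVol$ is unbounded on $\cM$, and some limit curve of $X$ is neither of compact type nor totally degenerate.
\end{Lem}
\begin{proof}
Let $Y\in\cM_1$ be horizontally periodic and not Lagrangian. It carries two horizontal closed curves with non-zero intersection, so $K(a_sY)$ is at least a constant times $s^{-2}$. The vanishing cycles of $\lim_{s\to0}a_sY$ span $L$, and $0<\dim L<g$.
\end{proof}

To use the Lagrangian property we remove cylinders. The following construction is standard, and we include its proof.

\begin{Lem}\label{lem:collapse}
Let $Y\in\cM$ be horizontally periodic, and let $h'\in U$ be non-zero with non-negative entries. Then $Y$ can be deformed in $\cM$ into a horizontally periodic surface whose cylinders are exactly the $C_e$ with $h'_e>0$.
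\end{Lem}
\begin{proof}
Let $F\subsetneq Y$ be the closure of the union of the cylinders with $h'_e=0$. After a horizontal shear, $Y$ has no vertical saddle connection, so every vertical separatrix is dense. The horizontal components of the saddle connections contained in $F$ are then bounded away from zero. Otherwise there would be arbitrarily long ones with directions tending to the vertical, and they would converge to a vertical separatrix contained in $F$.

Now move the heights linearly from $h$ towards $h'$, keeping the real parts of all periods fixed. This deforms $F$ by a vertical contraction, and any saddle connection not contained in $F$ crosses a cylinder whose height is bounded below. So no saddle connection becomes short, and by Masur's compactness criterion the path has a limit point in $\cM$. The cylinders with $h'_e>0$ persist in the limit and account for all of its area.
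\end{proof}

\begin{Prop}\label{prop:rank}
A Lagrangian orbit closure has rank one.
\end{Prop}
\begin{proof}
Using~\ref{F3}, choose a horizontally periodic $Y\in\cM$ with as few cylinders as possible. If $\dim U\geq2$, some non-zero non-negative vector of $U$ has a zero entry, and Lemma~\ref{lem:collapse} contradicts the choice of $Y$. So $U=\RR h$.

By the cylinder deformation theorem, the $\gamma_e$ are then all proportional on $T$. The annihilator of $L$ therefore meets $p(T)$ in a subspace of codimension at most one. This annihilator is isotropic because $L$ is Lagrangian. Since $p(T)$ is symplectic, $\dim p(T)=2$.
\end{proof}

The next lemma plays the role that the finiteness of the number of cusps plays for a Veech surface. It is closely related to the results of~\cite[\S5]{MW}; we derive it from~\ref{F4}.

\begin{Lem}\label{lem:finite}
If $\cM$ has rank one, its horizontally periodic surfaces give rise to only finitely many triples $(G,w,U)$, up to scaling $w$.
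\end{Lem}
\begin{proof}
Diagonal matrices do not change $U$, so we may assume that $Y$ has area one and that a chosen cylinder $C_1$ has $w_1=1$. There are finitely many cylinder diagrams and, by~\ref{F4}, finitely many vectors $w$. We fix both, and this fixes $V_G$. Each $w_e$ lies in $\kk$, being the ratio of the forms $\gamma_e$ and $\gamma_1$ on $T$. By~\eqref{eq:U} it suffices to show that $z\cdot h$ takes finitely many values, for each $z\in\kk^E$ orthogonal to $dV_G$.

Let $\mathcal O$ be the ring of integers of $\kk$. Consider classes $\alpha\in H_1(Y;\ZZ)$ and $\beta\in H_1(Y,\Sigma;\mathcal O)$, with $\beta$ annihilating $V$. They are linear forms, defined over $\kk$, on the symplectic plane $T/V=p(T)$. Since $(\mathrm{Re}\,\omega,\mathrm{Im}\,\omega)$ is a symplectic basis of this plane, the wedge product $\hol(\alpha)\wedge\hol(\beta)$ of their holonomy vectors lies in $\kk$ and is locally constant on $\cM_1$. These numbers thus generate a finitely generated subgroup $A\subset\kk$ that does not depend on $Y\in\cM_1$.

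Let $s_e$ be a saddle connection crossing $C_e$ upwards, between corners prescribed in the diagram. The chain $\sum z_es_e$ annihilates $V_G$, which is the common kernel in $V$ of the horizontal saddle connections. Adding a $\kk$-linear combination of the latter, we get a chain $\beta$ annihilating $V$. Its coefficients depend only on the fixed data, and after multiplying $z$ by an integer they lie in $\mathcal O$. Hence
\[
z\cdot h=\hol(\gamma_1)\wedge\hol(\beta)\in A .
\]

On the other hand, \eqref{eq:U} gives $z\cdot u=(z\cdot h)(w\cdot u)$ for all $u\in U$. By Lemma~\ref{lem:rational} we can take $u_e=m_ew_e$ with $m_e$ positive and rational, so that
\[
z\cdot h=\frac{\sum m_ez_ew_e}{\sum m_ew_e^2}.
\]
Every embedding $\sigma$ of $\kk$ is real, so $|\sigma(z\cdot h)|\leq\max_e|\sigma(z_e/w_e)|$. Only finitely many elements of $A$ satisfy these bounds.
\end{proof}

We write $w_{\max}$ for the largest circumference of a horizontal cylinder.

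\begin{Prop}\label{prop:tall}
Let $\cM$ be Lagrangian. There is $c>0$ such that, for every horizontally periodic $Y\in\cM_1$, every simple cycle of $G$ contains an edge with $h_e\geq c/w_{\max}$.
\end{Prop}
\begin{proof}
Applying some $a_s$, we may assume $w_{\max}=1$. By Proposition~\ref{prop:rank} and Lemma~\ref{lem:finite} we may fix $(G,w,U)$. The set $\{u\in U: u\geq0,\ w\cdot u=1\}$ is compact, so it is enough to show that none of its elements vanishes on all the edges of a cycle.

Suppose $u$ does. A closed curve lifting the cycle has intersection zero with every $\gamma_e$ such that $u_e>0$, but not with all of $L$. These $\gamma_e$ therefore span a proper subspace of $L$, and Lemma~\ref{lem:collapse} produces a periodic direction that is not Lagrangian.
\end{proof}

\section{Boundedness of $\KVol$ and limit curves}\label{sec:bounded}
In the next two propositions $\cM$ is Lagrangian. By Proposition~\ref{prop:rank} and \ref{F3}--\ref{F5}, there is $R\geq1$ such that every surface of $\cM_1$ can be rotated into the set
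\[
\cP=\{Y\in\cM_1:\ Y\text{ is horizontally periodic and }w_{\max}\leq R\}.
\]
For $\varepsilon>0$, let $\cP_\varepsilon\subset\cP$ be defined by $w_{\max}\geq\varepsilon$. By~\ref{F4}, all circumferences on $\cP_\varepsilon$ are bounded above and below. So these surfaces have bounded heights and bounded diameter, and they contain an embedded Euclidean disc of definite radius. They may still have arbitrarily short saddle connections, which is the difference with the case of Veech surfaces.

\begin{Prop}\label{prop:limits}
Let $Y_n\in\cP$ converge in $\overline M_g$ to $Z$.
\begin{enumerate}[label=(\roman*)]
\item If $w_{\max}(Y_n)\to0$, then $Z$ is totally degenerate.
\item If $Y_n\in\cP_\varepsilon$ for all $n$, then $Z$ is not totally degenerate. Moreover $K(Y_n)$ is bounded if $Z$ is of compact type, and tends to infinity otherwise.
\end{enumerate}
\end{Prop}
\begin{proof}
We are free to pass to subsequences.

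$(i)$ The cylinders with $h_e\geq c/w_{\max}$ have moduli tending to infinity, so their core curves are vanishing cycles by~\ref{D4}. By Proposition~\ref{prop:tall} the other edges of $G$ form a forest. A class orthogonal to these core curves thus maps to zero in $H_1(G,\RR)$, which means that they span $L$.

$(ii)$ Write $\omega_n=c_n\omega_n'$ as in \S\ref{sec:background}. Applying~\ref{D3} at the centre of an embedded disc shows that $c_n$ is bounded below. It is bounded above because $Y_n$ has area one. We may therefore take $c_n=1$. Then $\omega'$ has finite area, so all its residues vanish. It is a non-zero holomorphic form on some component of the normalization of $Z$, and this component is not rational.

If $Z$ has a non-separating node, then $K(Y_n)\to\infty$ by~\ref{D1} and~\eqref{eq:short}.

Assume now that $Z$ is of compact type. We claim that $\omega'$ does not vanish identically on any component of positive genus. If it did, $Y_n$ would carry two closed curves with intersection $1$ and lengths tending to $0$. But by Proposition~\ref{prop:tall}, a closed curve shorter than $c/R$ maps to zero in $H_1(G,\RR)$, so it belongs to the isotropic space $L^\perp=L$. This proves the claim.

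Choose a symplectic basis of homology made of simple closed curves in the components of positive genus, avoiding the nodes and the zeros of $\omega'$. Represent their Poincar\'e duals by closed $1$-forms supported in thin annuli, and transplant these forms to $Y_n$. Their supremum norms for the flat metrics are bounded. So the coordinates of any closed curve $\alpha\subset Y_n$ in this basis are $O(l(\alpha))$, and $K(Y_n)$ is bounded.
\end{proof}

\begin{Prop}\label{prop:cusp}
If $K$ is bounded on $\cP_1$, then it is bounded on $\cM_1$.
\end{Prop}
\begin{proof}
A surface of $\cP\setminus\cP_1$ has the form $a_sY$, with $s<1$, $Y\in\cP_1$ and $w_{\max}(Y)=1$. For a closed curve $\alpha$ on $Y$, let $l(\alpha)$ be its length, $y(\alpha)=\int_\alpha|\mathrm{Im}\,\omega|$ its vertical variation, and $l_s(\alpha)$ the length of its image in $a_sY$. Then
\begin{equation}\label{eq:lengths}
l(\alpha)\leq l_s(\alpha)/s,\qquad y(\alpha)\leq s\,l_s(\alpha).
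\end{equation}

The image $z\in H_1(G,\ZZ)$ of $\alpha$ satisfies $\sum|z_e|h_e\leq y(\alpha)$. Write $z$ as a sum of simple cycles without cancellation. By Proposition~\ref{prop:tall} there are at most $y(\alpha)/c$ of them, and each lifts to a closed curve of bounded length on $Y$. We obtain a sum $\alpha'$ of closed curves, of total length at most $Cy(\alpha)$, such that $\alpha-\alpha'\in L$. Here $C$ depends only on $\cM$.

Do the same with a second curve $\beta$. As $L$ is isotropic,
\begin{align*}
\Int(\alpha,\beta)&=\Int(\alpha',\beta)+\Int(\alpha,\beta')-\Int(\alpha',\beta')\\
&\leq K(Y)\big(Cy(\alpha)l(\beta)+Cl(\alpha)y(\beta)+C^2y(\alpha)y(\beta)\big).
\end{align*}
With~\eqref{eq:lengths} this gives $K(a_sY)\leq(2C+C^2)K(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lag}, either condition implies that $\cM$ is Lagrangian, hence of rank one by Proposition~\ref{prop:rank}. So we assume that $\cM$ is Lagrangian.

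Every limit curve is the limit of a sequence to which one of the two parts of Proposition~\ref{prop:limits} applies. If $\KVol$ is bounded, it is therefore totally degenerate or of compact type.

If $\KVol$ is unbounded, Proposition~\ref{prop:cusp} gives $Y_n\in\cP_1$ with $K(Y_n)\to\infty$. By Proposition~\ref{prop:limits}$(ii)$, an accumulation point of this sequence in $\overline M_g$ is neither totally degenerate nor of compact type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $X\to S$ be the cover and $d$ its degree. Every surface of $\cM$ is a cover of degree $d$ of some $S'\in\GL\cdot S$. Indeed, if $A_nX$ converges, then $A_nS$ has no short cylinder and so stays in a compact part of its closed orbit.

Let $\cM(S')\subset\cM$ be the set of covers of $S'$ of degree $d$. It is constructible, by~\ref{F2} and the algebraicity of Hurwitz spaces. These sets are permuted transitively by $\GL$. They are infinite, because otherwise $\cM$ would be a finite union of orbits and $X$ would be a Veech surface. So each of them contains an irreducible algebraic curve.

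Suppose that $\KVol$ is bounded, so that $\cM$ is Lagrangian. Choose $S'$ of area $1/d$, horizontally periodic with very small circumferences. Then $\cM(S')\subset\cP$, and $w_{\max}$ is uniformly small on it. The Torelli map extends continuously from $\overline M_g$ to the Satake compactification of $\mathcal A_g$, and sends all totally degenerate curves to a single point~\cite{Na}. By Proposition~\ref{prop:limits}$(i)$, we can arrange that $\cM(S')$ is mapped into a neighbourhood of this point which embeds in a bounded subset of some $\CC^N$.

Bounded holomorphic functions on an irreducible algebraic curve are constant. By Torelli's theorem, infinitely many elements of $\cM(S')$ thus have the same underlying Riemann surface. This is impossible, since a Riemann surface has only finitely many maps of degree $d$ to $S'$, up to translation when $S'$ is a torus.
\end{proof}

\section{Surfaces with two singularities}\label{sec:two}
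The main step towards Theorem~\ref{thm:two} is the following.

\begin{Prop}\label{prop:two}
Assume that $X$ has two singularities, that it is not a Veech surface, and that $\KVol$ is bounded on its disc. Then $g=2$, and some surface of $\cM$ has parallel cylinders with incommensurable circumferences.
\end{Prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\KVol$ be bounded. If $X$ is a Veech surface, (1) holds by Lemma~\ref{lem:lag}. This is always the case when $X$ has one singularity, since then $V=0$ and $\cM$ has rank one. If $X$ is not a Veech surface, Proposition~\ref{prop:two} shows that $\cM$ is a three-dimensional orbit closure in $\cH(1,1)$. By~\cite{Mc3} it consists of eigenforms of some discriminant $D$. Eigenforms of square discriminant cover tori, so their parallel cylinders have commensurable circumferences. Hence $D$ is not a square.

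Conversely, (1) implies boundedness by~\cite[Theorem 1.5]{Bo}. In case (2), the whole disc consists of eigenforms for the same order~\cite{Mc1,Ca}. The span of the vanishing cycles of a limit curve is then a vector space over $\QQ(\sqrt D)$, so its dimension over $\QQ$ is $0$ or $2$ (see~\cite{Ba,BM}). Theorem~\ref{thm:main} applies.
\end{proof}

For the rest of this section $X$ is as in Proposition~\ref{prop:two}. Then $\cM$ is Lagrangian of rank one, and $V=\ker p$ is a line. So \emph{a path in the stratum with constant absolute periods stays in $\cM$ if it starts there}. The dual graph of a horizontally periodic surface of $\cM$ has either one vertex and $g$ edges, or two vertices and $g+1$ edges.

The proof has three steps:
\begin{enumerate}
\item We encode the motion of the singularities by moves on circumferences and heights, resembling a continued fraction algorithm (\S\ref{sec:moves}).
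\item We show that the moves available at a given position satisfy a balancing relation (\S\ref{sec:balance}).
\item We deduce that some move involves incommensurable cylinders, and that this forces $g=2$ (\S\ref{sec:conclusion}).
\end{enumerate}

\subsection{Admissible triples}\label{sec:moves}
\begin{Def}
Let $w,h\in\RR_{>0}^g$ and $\delta\in\{0,\pm1\}^g$. The triple $(w,h,\delta)$ is \emph{admissible} if, for some $t>0$, there is a horizontally periodic surface in $\cM$ with cylinders $C_0,\dots,C_g$ such that $\gamma_0=\sum_{k=1}^g\delta_k\gamma_k$ in homology, the circumferences are $w_0:=\delta\cdot w,\ w_1,\dots,w_g$, and the heights are $(t,h-t\delta)$.
\end{Def}

On such a surface $\gamma_1,\dots,\gamma_g$ is a basis of $L$. The only relation among the core curves is the given one, so $dV_G$ is spanned by $(1,-\delta)$, and by~\eqref{eq:U}
\begin{equation}\label{eq:U2}
U=\RR\,(0,h)+\RR\,(1,-\delta).
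\end{equation}
In particular $(w,\lambda h,\delta)$ is admissible for all $\lambda>0$. Since $w_0>0$, some $\delta_k$ equals $1$.

\begin{Lem}\label{lem:successor}
Admissible triples exist. If $(w,h,\delta)$ is admissible, then $\min\{h_k:\delta_k=1\}$ is attained at a single index $i$, and the triple given by
\[
(w_i',h_i',\delta_i')=(w_0,h_i,1),\qquad (w_k',h_k',\delta_k')=(w_k,\,h_k-\delta_kh_i,\,-\delta_k)\quad(k\neq i)
\]
is admissible. We call it the \emph{successor} of $(w,h,\delta)$.
\end{Lem}
\begin{proof}
Take a horizontally periodic surface of $\cM$ and move one zero by a small generic vector. The cylinders persist, so the surface is still horizontally periodic by~\ref{F3}, and its dual graph now has two vertices. Let $v$ be the indicator function of one of them, and move the heights in the direction $-dv$ until some of them vanish. Exactly one vanishes: otherwise Lemma~\ref{lem:collapse} would give a periodic direction with fewer than $g$ cylinders. Calling this cylinder $C_0$ gives an admissible triple.

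For the same reason, only one height vanishes when $t$ increases to $\min\{h_k:\delta_k=1\}$. The successor describes the same surfaces, with the labels of $C_0$ and $C_i$ exchanged and $t$ replaced by $h_i-t$.
\end{proof}

\begin{Lem}\label{lem:types}
An admissible triple is of one of the following two types.
\begin{itemize}
\item \emph{Rational}: every $w_k$ with $\delta_k\neq0$ is commensurable with $w_0$.
\item \emph{Irrational}: all $\delta_k$ are non-zero, $1/w_1,\dots,1/w_g$ span a $\QQ$-vector space $\Pi$ of dimension two, and there is a $\QQ$-linear map $\ell:\Pi\to\RR$ with $\ell(1/w_k)=\delta_kh_k/w_k$ for all $k$.
\end{itemize}
\end{Lem}
\begin{proof}
By~\eqref{eq:U2} and Lemma~\ref{lem:rational}, the plane spanned by $(0,(h_k/w_k)_k)$ and $(1,(-\delta_kw_0/w_k)_k)$ is defined over $\QQ$. Intersecting it with $\{x_0=0\}$, we get $h_k/w_k=\mu m_k$ with $\mu>0$ and $m_k\in\QQ_{>0}$. The plane also contains a rational vector with $x_0=1$, so there is $s\in\RR$ with
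\[
\delta_kw_0/w_k\in sm_k+\QQ\quad\text{for all }k .
\]
If $s\in\QQ$, the triple is rational. If $s\notin\QQ$, no $\delta_k$ vanishes and all $1/w_k$ lie in $(\QQ+\QQ s)/w_0$. They span this space: otherwise all $w_k$, and hence also $w_0$, would be commensurable, and $s$ would be rational. It remains to set $\ell\big((a+bs)/w_0\big)=\mu b$.
\end{proof}

\subsection{A balancing relation}\label{sec:balance}
\begin{Prop}\label{prop:balance}
Let $(w,h,\delta)$ be admissible. There are admissible triples $(w,h,\delta^j)$, $1\leq j\leq N$, with $\delta^1=\delta$, and positive integers $n_j$, such that
\begin{equation}\label{eq:balance}
\sum_{j=1}^N n_j\,\delta^j_i\,\delta^j_k=0\qquad\text{for all }i\neq k .
\end{equation}
Moreover some $\delta^j$ has at least two non-zero entries.
\end{Prop}

\begin{proof}
\textbf{Step 1: a curve of meromorphic forms.}
Cut a surface realizing $(w,h,\delta)$ along $\gamma_1,\dots,\gamma_g$, and extend the $2g$ half-cylinders to infinity. We get a form $\eta_0$ on the Riemann sphere with two zeros $z_1,z_2$ and $2g$ simple poles $p_k^\pm$. Here $p_k^+$ is the end going up and $p_k^-$ the end going down.

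Consider the moduli space of forms on the sphere with labelled zeros and poles, having the same orders and residues as $\eta_0$. Let $B$ be its component containing $\eta_0$. It is a smooth algebraic curve, with local coordinate $\int_{z_1}^{z_2}\eta$. A form in $B$ is determined by its poles, so the map $B\to M_{0,2g}$ has finite fibres.

For $\eta\in B$ the function $y=\mathrm{Im}\int_{z_1}\eta$ is single-valued and proper away from the poles, so $\eta$ is horizontally periodic. Put $t(\eta)=|y(z_2)|$. If $t(\eta)=0$ there is no cylinder of finite height. If $t(\eta)>0$ there is exactly one, of height $t(\eta)$, because the dual graph is a tree. In the latter case let $P$ be the set of poles on the upper side of this cylinder. Its core curve is homologous to $\sum\delta_k(\eta)\gamma_k$, where
\begin{equation}\label{eq:delta}
\delta_k(\eta)=\mathbf 1_P(p_k^+)-\mathbf 1_P(p_k^-).
\end{equation}

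\textbf{Step 2: gluing back.}
Take a path in $B$ that starts at $\eta_0$ and on which $t$ is bounded. Fix $\lambda$ with $\lambda\min_kh_k>2t+2$ along the path. Truncate the ends $p_k^\pm$ at $y=\pm\lambda h_k/2$ and glue them in pairs. The imaginary parts of the absolute periods of the resulting closed surfaces are constant along the path, and we choose the twists so that the real parts are constant too.

At $\eta_0$, with suitable twists, we obtain the original surface with heights $(t,\lambda h-t\delta)$, which lies in $\cM$. So all the glued surfaces lie in $\cM$. They have constant area and bounded diameter. When $t(\eta)>0$, their heights are $(t(\eta),\lambda h-t(\eta)\delta(\eta))$. Hence $(w,h,\delta(\eta))$ is admissible for every $\eta\in B$ with $t(\eta)>0$.

\textbf{Step 3: cross-ratios.}
For $i\neq k$, the function
\[
R_{ik}=\frac{(p_i^+-p_k^+)(p_i^--p_k^-)}{(p_i^+-p_k^-)(p_i^--p_k^+)}
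\]
is regular and non-vanishing on $B$. Let $b$ be a puncture of $B$. As $\eta\to b$, the sphere marked by the poles converges in $\overline M_{0,2g}$. Since the residues are fixed, $\eta$ converges to a stable form. Each node $q$ of the limit splits the poles into two sets, and so defines up to sign a vector $\delta^q$ by formula~\eqref{eq:delta}. If $n_q>0$ is the order at $b$ of the smoothing parameter of $q$, then
\begin{equation}\label{eq:order}
\mathrm{ord}_b\,R_{ik}=\sum_q n_q\,\delta^q_i\,\delta^q_k .
\end{equation}
If the limit has nodes, there are two cases.

\emph{First case: some node has residue zero.} By~\ref{D1} there are essential closed curves of length tending to $0$, hence saddle connections of length tending to $0$. A closed saddle connection is a simple closed curve, so its period is a non-zero combination of the $w_k$ with coefficients in $\{0,\pm1\}$, and it cannot be short. Thus the short ones join $z_1$ to $z_2$, and $t\to0$. By~\ref{D2}, all nodes then have residue zero, and all vanishing cycles are short.

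Short essential curves lie in $\{|y|<t+1\}$, so they survive when we apply Step 2 to a path ending at $b$. Since $\KVol$ is bounded on $\cM$, inequality~\eqref{eq:short} shows that they are null-homologous on the glued surfaces. This means that $\delta^q=0$ for every node, and the orders~\eqref{eq:order} vanish.

\emph{Second case: no node has residue zero.} By~\ref{D2} and Step 1 there is a single node, and its vanishing cycle is the core curve of the finite cylinder. So we can take $\delta^q=\delta(\eta)$ for $\eta$ near $b$, and $(w,h,\delta^q)$ is admissible.

Let $(\delta^j,n_j)$ be the data attached to the punctures of the second case. Stretching the finite cylinder of $\eta_0$ leads to such a puncture, with vector $\delta$. Equation~\eqref{eq:balance} says that the divisor of $R_{ik}$ has degree zero.

\textbf{Step 4: some cross-ratio is not constant.}
If every $\delta^j$ had a single non-zero entry, all the $R_{ik}$ would be constant by~\eqref{eq:order}. Normalize $(p_1^+,p_1^-,p_2^+)=(0,\infty,1)$. Since $R_{1k}=p_k^+/p_k^-$, we would have $p_k^-=c_kp_k^+$ for $k\geq2$, with constants $c_k\neq0,1$. For $k\geq3$,
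\[
R_{2k}=\frac{(1-p_k^+)(c_2-c_kp_k^+)}{(1-c_kp_k^+)(c_2-p_k^+)}
\]
is a non-constant function of $p_k^+$. So all the poles would be constant on $B$, contradicting Step 1.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}
Proposition~\ref{prop:two} follows from the next two lemmas.

\begin{Lem}
There is an irrational admissible triple.
\end{Lem}
\begin{proof}
Suppose that all admissible triples are rational. Start from one of them, and let $\mathcal R$ be the set of pairs $(w,h)$ reached by repeatedly choosing an admissible $\delta$ and passing to the successor.

The set $\mathcal R$ is finite. Indeed, each step preserves the area $w\cdot h$, the commensurability class of each $w_k$, and the cyclic group generated by the $w_k$ of a given class. With~\ref{F4} this leaves finitely many vectors $w$. For each of them, Lemma~\ref{lem:finite} and~\eqref{eq:U2} leave finitely many vectors $h$ with the given area.

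Choose $(w,h)\in\mathcal R$ minimizing $\Delta(w,h)=\prod_k h_k/w_k$. Let $(w,h,\delta)$ be admissible, and let $i$ and $(w',h')$ be as in Lemma~\ref{lem:successor}. Consider the symmetric matrices
\[
Q(t)=\mathrm{diag}\Big(\frac{h_k-t\delta_k}{w_k}\Big)+\frac t{w_0}\,\delta\,\delta^{\top},\qquad 0\leq t\leq h_i .
\]
They are positive definite, with $\det Q(0)=\Delta(w,h)$ and $\det Q(h_i)=\Delta(w',h')$. The function $\varphi_\delta=\log\det Q$ is concave, and strictly concave unless $Q$ is constant. By minimality $\varphi_\delta(h_i)\geq\varphi_\delta(0)$. Hence $\varphi_\delta'(0)\geq0$, with strict inequality when $\delta$ has at least two non-zero entries. Now
\[
w_0\,\varphi_\delta'(0)=\sum_k\frac{\delta_k^2w_k-\delta_kw_0}{h_k}=-\sum_{k\neq m}\frac{w_m}{h_k}\,\delta_k\delta_m .
\]
Sum this identity over the vectors $\delta^j$ of Proposition~\ref{prop:balance}, with weights $n_j$. The left-hand side is positive and the right-hand side is zero, a contradiction.
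\end{proof}

\begin{Lem}
If there is an irrational admissible triple, then $g=2$.
\end{Lem}
\begin{proof}
We first show that for any irrational triple $(w,h,\delta)$:
\begin{itemize}
\item[$(*)$] the $w_k$ fall into exactly two commensurability classes, $h$ is constant on each class, and $(w,h,\mathbf 1)$ is admissible, where $\mathbf 1=(1,\dots,1)$.
\end{itemize}
Pick $i,k$ with $w_i/w_k\notin\QQ$. By~\eqref{eq:balance} there is an admissible $(w,h,\tilde\delta)$ with $\tilde\delta_i\tilde\delta_k=-\delta_i\delta_k\neq0$. This triple is also irrational. Let $\ell,\tilde\ell:\Pi\to\RR$ be the maps given by Lemma~\ref{lem:types}. For every $m$,
\[
\tilde\ell(1/w_m)=\delta_m\tilde\delta_m\,\ell(1/w_m)\neq0,
\]
and both signs occur. So $\tilde\ell\neq\pm\ell$, and every $1/w_m$ lies on one of the two lines $\ker(\tilde\ell\mp\ell)$. This gives the two classes. By linearity $\delta_mh_m=w_m\ell(1/w_m)$ is constant on each class. So $h$ and $\delta$ are constant on each class, and the same holds for $\tilde\delta$. One of $\delta,\tilde\delta$ has the same sign on both classes, and this sign is positive because $w_0>0$. This proves $(*)$.

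Call the classes $I$ and $J$, with heights $h_I\leq h_J$. Lemma~\ref{lem:successor}, applied to $(w,h,\mathbf 1)$, shows that $h_I<h_J$ and that $I$ is a singleton $\{i\}$. In the successor, $w_i$ is replaced by $w_i+\sum_{k\in J}w_k$, which is again incommensurable with the circumferences in $J$. The successor is therefore irrational, with the same classes $I,J$, and with heights $h_I$ and $h_J-h_I$.

Suppose that $J$ has at least two elements. Then $(*)$ and Lemma~\ref{lem:successor}, applied to the successor, force $h_I<h_J-h_I$. By induction $nh_I<h_J$ for all $n$, which is absurd. So $J$ is a singleton and $g=2$.
\end{proof}

\section{Genus two}\label{sec:genus2}
Square-tiled surfaces in $\cH(1,1)$ with no one-cylinder direction are known to exist, see for instance~\cite{AP}. To exhibit a dense set of them we use the positions of the Weierstrass points, as in~\cite{HL}. Let $\ZZ_{(2)}$ be the ring of rational numbers with odd denominator, and let $\Lambda=\ZZ_{(2)}^2\subset\RR^2$.

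\begin{Prop}\label{prop:slit}
Let $\Lambda_1,\Lambda_2$ be lattices, each having a basis congruent to the standard basis modulo $2\Lambda$. Let $s\in\Lambda$ be a non-zero vector such that the segment $[-s,s]$ embeds in both tori $\RR^2/\Lambda_j$. Then the connected sum $X\in\cH(1,1)$ of these tori along $[-s,s]$ is an arithmetic Veech surface with no one-cylinder direction.
\end{Prop}
\begin{proof}
All relative periods of $X$ lie in $\Lambda\subset\QQ^2$. So $X$ is square-tiled, and integrating $\omega$ from a zero defines a map $\pi:X\to\RR^2/\Lambda$ that vanishes at both zeros. The hyperelliptic involution is $x\mapsto-x$ on each torus, and its fixed points are the three points of order two of each torus. Hence $\pi$ sends exactly two Weierstrass points to each non-zero element of $\frac12\Lambda/\Lambda$, and none to $0$.

Suppose that the direction of a primitive vector $v\in\ZZ^2$ has a single cylinder. The involution has two fixed points inside this cylinder, so four Weierstrass points lie on saddle connections parallel to $v$. Since $\RR v\cap\frac12\Lambda=\frac12\ZZ_{(2)}v$, each of them is sent to $0$ or to $v/2$. This is a contradiction.
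\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus2}]
In genus two, a periodic direction is Lagrangian if and only if it has more than one cylinder. Indeed, if the dual graph has one vertex, the number of cylinders is $\dim L$. If it has two, each component of $X\setminus\bigcup\gamma_e$ has Euler characteristic $-1$ and at least two boundary curves, so it is a pair of pants. Non-arithmetic Veech surfaces of genus two are eigenforms of non-square discriminant~\cite{Mc1}. The first assertion thus follows from Theorem~\ref{thm:two}.

Since $2\Lambda$ is dense in $\RR^2$, the surfaces of Proposition~\ref{prop:slit} are dense in an open subset of $\cH(1,1)$. This stratum contains a dense $\GL$-orbit, so their images under $\GL$ are dense in $\cH(1,1)$.
\end{proof}

\begin{Rema}
There are no such examples in $\cH(2)$, by~\cite[Corollary A.2]{Mc2}, but they are not confined to genus two. Consider a normal cover of the square torus with group $A_4$, branched over one point. It has twelve squares and genus four. In any rational direction, cutting along the preimage of a closed geodesic leaves normal covers of a pair of pants, with boundary monodromies of orders $(2,2,2)$ or $(3,3,2)$. These covers have genus zero. So every periodic direction is Lagrangian, and $\KVol$ is bounded on the disc by~\cite[Theorem 1.5]{Bo}.
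\end{Rema}

\end{document}
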